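\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\I}{\mathrm I}
\newcommand{\bI}{\bar{\mathrm I}}
\newcommand{\J}{\mathrm J}
\newcommand{\Ent}{\mathrm H}

\title[A short proof for the random speed particle]
{A short proof of the large deviations bounds for a random speed particle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A particle crosses the unit interval again and again, each time with a new
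independent speed. Lefevere, Mariani and Zambotti proved large deviations
upper and lower bounds for the empirical measure of its position and
momentum, and characterized the laws of the speed for which the two bounds
match. We give a short and self-contained proof of their theorem, for an
arbitrary law of the speed. After one pathwise estimate, the upper bound
reduces to a geometric series and the lower bound to a product of three
probabilities.
\end{abstract}

\maketitle

\section{Introduction}

A particle moves through $[0,1[$ at constant speed. Whenever it arrives at
$1$ it starts afresh from $0$, with a speed drawn independently from a fixed
law $\phi$. We call each crossing a \emph{flight}. Lefevere, Mariani and
Zambotti \cite{LMZ} studied the large deviations of the empirical measure of
this process, which is an elementary model of a hot wall. They found that very
slow flights contribute to the rate, so that the theory of Donsker and
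Varadhan \cite{DV} does not apply, and that a large deviations principle may
fail altogether. The purpose of this paper is to give a simpler proof of their
main theorem.

\subsection{Setting and notation}
Let $\phi$ be any probability measure on $]0,+\infty[$ and let
$(v_i)_{i\ge1}$ be i.i.d.\ with law $\phi$. Fix $q_0\in[0,1[$ and $p_0>0$, and
put
\[
T_0:=\frac{1-q_0}{p_0},\qquad \tau_i:=\frac1{v_i},\qquad
S_0:=0,\qquad S_n:=\tau_1+\dots+\tau_n .
\]
The state of the particle is the point of $E:=[0,1[\,\times\R_+$ given by
\[
(q_s,p_s):=
\begin{cases}
(q_0+p_0s,\ p_0) & \text{if } s<T_0,\\
\big((s-T_0-S_n)\,v_{n+1},\ v_{n+1}\big) & \text{if } S_n\le s-T_0<S_{n+1}.
\end{cases}
\]
Its empirical measure
\[
\mu_t:=\frac1t\int_0^t\delta_{(q_s,p_s)}\,ds
\]
belongs to the space $\cP(E)$ of probability measures on $E$, which carries
the weak topology.

We write $\nu(f)$ for $\int f\,d\nu$; thus $\nu(1)$ is the mass of $\nu$ and
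$\nu(p)$ is the integral of the speed. If $\rho$ is a positive measure on
speeds with $0<\rho(p)<+\infty$, then
$\tilde\rho(dp):=p\,\rho(dp)/\rho(p)$. Relative entropy is denoted by
$\Ent(\cdot\,|\,\cdot)$. For $\ell\in\,]0,1]$, $\lambda_\ell$ is the uniform
law on $[0,\ell[$, and $\lambda_0:=\delta_0$. Throughout, $a/\ell$ means
$a\cdot\ell^{-1}$, with $0^{-1}=+\infty$ and $0\cdot\infty=0$.

\subsection{Large deviations rates}
Two exponents describe $\phi$ near the origin. The first is
\[
\xi:=\sup\Gamma,\qquad \Gamma:=\{c\ge0:\ \phi(e^{c/p})<+\infty\}.
\]
For the second, let $W(\eps,\delta):=[\eps(1-\delta),\eps(1+\delta)[$ and
\[
\xi_\delta:=-\varliminf_{\eps\downarrow0}\,\eps\log\phi(W(\eps,\delta)),
\qquad
\bar\xi:=\lim_{\delta\downarrow0}\xi_\delta=\sup_{0<\delta<1}\xi_\delta .
\]
For $c\in\Gamma$, Markov's inequality gives
$\phi(W(\eps,\delta))\le e^{-c/(\eps(1+\delta))}\phi(e^{c/p})$, so that
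$\xi_\delta\ge c/(1+\delta)$. Hence $0\le\xi\le\bar\xi\le+\infty$.

\begin{definition}
Let $\Omega\subset\cP(E)$ consist of the measures
\begin{equation}\label{e:omega}
\mu=\alpha_1\,\lambda_1\otimes\pi+\alpha_2\,\lambda_1\otimes\delta_0
+\alpha_3\,\lambda_\ell\otimes\delta_0,
\end{equation}
where $\alpha_i\ge0$, $\alpha_1+\alpha_2+\alpha_3=1$, $\ell\in[0,1[$,
$\pi\in\cP(]0,+\infty[)$ and $\pi(p)<+\infty$. For such $\mu$ set
\begin{align*}
\I(\mu)&:=\mu(p)\,\Ent(\tilde\pi|\phi)+\alpha_2\,\xi+\frac{\alpha_3}{\ell}\,\xi,\\
\bI(\mu)&:=\mu(p)\,\Ent(\tilde\pi|\phi)+\alpha_2\,\xi+\frac{\alpha_3}{\ell}\,\bar\xi .
\end{align*}
Outside $\Omega$ both functionals equal $+\infty$.
\end{definition}

The measure $\mu$ determines the $\alpha_i$. It also determines $\pi$ if
$\alpha_1>0$, and $\ell$ if $\alpha_3>0$. So the definition is unambiguous.

\subsection{Main result}
A functional is \emph{good} if its sublevel sets are compact. The following
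statement comprises Proposition~1.7 and Theorem~1.8 of \cite{LMZ}.

\begin{theorem}\label{t:main}
The functionals $\I$ and $\bI$ are good. For every $(q_0,p_0)$, every closed
$\cC\subset\cP(E)$ and every open $\cO\subset\cP(E)$,
\begin{align}
\varlimsup_{t\to+\infty}\frac1t\log\bbP(\mu_t\in\cC)&\le-\inf_{\cC}\I,
\label{e:upper}\\
\varliminf_{t\to+\infty}\frac1t\log\bbP(\mu_t\in\cO)&\ge-\inf_{\cO}\bI.
\label{e:lower}
\end{align}
If $\xi=\bar\xi$, the law of $\mu_t$ satisfies a large deviations principle
with speed $t$ and good rate $\I$. If $\xi<\bar\xi$, it satisfies no large
deviations principle with speed $t$, whatever the rate.
\end{theorem}

\subsection{A comparison with previous work}
The proof in \cite{LMZ} works with $\mu_t$ directly. It obtains goodness by
following the parameters in \eqref{e:omega} along subsequences. For the upper
bound it uses exponential tightness and a free energy estimate for test
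functions of both position and speed. For the lower bound it treats the case
$\alpha_2=0$ by entropy estimates, and then uses a density lemma and a
diagonal procedure.

Two observations allow us to dispense with these steps. The first is that, up
to an error $O(1/t)$, the measure $\mu_t$ is a continuous function of a pair
$(\rho,\ell)$ which lives in a compact space. Here $\rho$ records the time
spent at each speed during completed flights, and $\ell$ is the position
reached in the last flight. In these coordinates $\I$ is the supremum of the
elementary functions $\rho(f)+c\,(1-\rho(1))/\ell$. Goodness and the upper
bound follow, and the position never enters a test function. The second is
that, for the lower bound, the trajectory may be stopped at any convenient
time, because the total mass controls the error (Lemma~\ref{l:path}). The
three terms of \eqref{e:omega} can then be produced by three independent
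blocks of flights of deterministic sizes, with no need to know which flight is
in progress at time $t$.

Several ingredients are not new. From \cite{LMZ} we keep the summation of a
geometric series over the number of flights, test functions of the form
``$p\,g(p)$ plus a bump at $0$'', and the idea of prescribing the speed of the
last flight. Compactification was used for renewal processes in \cite{LMZ2}
and by Mariani and Zambotti \cite{MZ}. Our Lemma~\ref{l:dual} is a version of
the dual formula in \cite[Section~2]{MZ}, proved here with explicit continuous
test functions. The covering argument of Section~\ref{s:upper} and the change
of measure in Section~\ref{s:lower} are the classical ones from Cram\'er's
theorem, see \cite{DZ}.

The results of \cite{LMZ2,MZ} give large deviations for the speed alone, and
those of Zamparo \cite{Z} concern rewards collected over completed renewal
cycles. They do not record the position reached during a long unfinished
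flight, which is responsible for the factor $1/\ell$ and for the exponent
$\bar\xi$. We use none of these results, and no renewal theorem.

\section{The rate functionals}

We equip $[0,+\infty]$ with the distance $|e^{-p}-e^{-p'}|$, and
$\bar E:=[0,1]\times[0,+\infty]$ with the distance
$|q-q'|+|e^{-p}-e^{-p'}|$. For a signed measure $\nu$ on either of these
compact spaces, let
\[
\|\nu\|:=\sup\{\nu(f):\ |f|\le1,\ f\text{ is $1$-Lipschitz}\}.
\]
This norm is at least $|\nu(1)|$ and at most the total variation of $\nu$.
Moreover $\|\delta_v-\delta_0\|\le v$ and
$\|\lambda_\ell\otimes\nu\|\le\|\nu\|$.

Besides the strong law of large numbers, we use two textbook facts.
\begin{enumerate}
\item[(a)] On a separable metric space the norm just defined metrizes weak
convergence of finite positive measures \cite[Theorem~11.3.3]{Du}. If the
space is compact, the positive measures of mass at most $1$ form a compact
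set.
\item[(b)] For $\nu\in\cP(\R_+)$ one has
$\Ent(\nu|\phi)=\sup\{\nu(g)-\log\phi(e^g):g\in C_b(\R_+)\}$
\cite[Lemma~6.2.13]{DZ}. By Jensen's inequality,
$\nu(g)\le\Ent(\nu|\phi)+\log\phi(e^g)$ for every $g\in L^1(\nu)$.
\end{enumerate}
Lipschitz functions on $E$ extend to $\bar E$, so by (a) the space $\cP(E)$ is
a topological subspace of $\cP(\bar E)$. We set $\I=\bI=+\infty$ on
$\cP(\bar E)\setminus\cP(E)$.

For a finite positive measure $\rho$ on $[0,+\infty]$ define
\[
\J(\rho):=
\begin{cases}
\rho(p)\,\Ent(\tilde\rho|\phi)+\xi\,\rho(\{0\}) & \text{if }\rho(p)<+\infty,\\
+\infty & \text{otherwise,}
\end{cases}
\]
where the entropy term is $0$ if $\rho(p)=0$. Let $\Lambda$ be the set of
continuous functions $f:[0,+\infty]\to\R$ such that $\phi(e^{f/p})<1$.

\begin{lemma}\label{l:dual}
$\J(\rho)=\sup_{f\in\Lambda}\rho(f)$.
\end{lemma}

\begin{proof}
Suppose that $\rho(p)=+\infty$. By dominated convergence,
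$\phi(e^{1-K/p})<1$ for some $K>0$. The functions $\min(p,n)-K$ then belong to
$\Lambda$, and their $\rho$-integrals tend to $+\infty$.

Suppose now that $\rho(p)<+\infty$, and let $f\in\Lambda$. If $c<f(0)$, then
$c\le f$ near $0$, so that $\phi(e^{c/p})<+\infty$. Hence $f(0)\le\xi$, and by
(b)
\[
\rho(f)=\rho(p)\,\tilde\rho(f/p)+f(0)\,\rho(\{0\})\le\J(\rho).
\]
Conversely, take $c\in\Gamma$ and $g\in C_b(\R_+)$ with $\phi(e^g)<1$, and put
\[
f_n(p):=p\,g(p)\,e^{-p/n}+c\,e^{-np},\qquad f_n(+\infty):=0.
\]
Since $|f_n|\le p\sup|g|+c$, dominated convergence gives
\[
\phi(e^{f_n/p})\to\phi(e^g)<1,\qquad
\rho(f_n)\to\rho(p)\,\tilde\rho(g)+c\,\rho(\{0\}).
\]
In particular $f_n\in\Lambda$ for large $n$. The supremum of the last limit
over $c$ and $g$ is $\J(\rho)$, because the expression maximized in (b) is
unchanged when a constant is added to $g$.
\end{proof}

Let $X$ be the compact space of pairs $(\rho,\ell)$, where $\rho$ is a
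positive measure on $[0,+\infty]$ of mass at most $1$ and $\ell\in[0,1]$. We
always write $a:=1-\rho(1)$. The map
\[
\Phi:X\to\cP(\bar E),\qquad
\Phi(\rho,\ell):=\lambda_1\otimes\rho+a\,\lambda_\ell\otimes\delta_0,
\]
is continuous, and its range contains $\Omega$. For $f\in\Lambda$ and
$c\in\Gamma$ set
\[
F_{f,c}(\rho,\ell):=\rho(f)+c\,\frac a\ell .
\]
This function is lower semicontinuous on $X$, since
$a/\ell=\sup_{\eps>0}a/(\ell+\eps)$.

\begin{prop}\label{p:good}
We have $\I\circ\Phi=\sup\{F_{f,c}:f\in\Lambda,\ c\in\Gamma\}$. The
functionals $\I$ and $\bI$ are good.
\end{prop}

\begin{proof}
Put $\kappa(\ell):=\bar\xi$ for $\ell<1$ and $\kappa(1):=\xi$. Then
\begin{equation}\label{e:IPhi}
\I(\Phi(\rho,\ell))=\J(\rho)+\xi\,\frac a\ell,\qquad
\bI(\Phi(\rho,\ell))=\J(\rho)+\kappa(\ell)\,\frac a\ell .
\end{equation}
Indeed, if $\rho(p)=+\infty$ then $\Phi(\rho,\ell)\notin\Omega$ and both sides
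are infinite. Otherwise $\Phi(\rho,\ell)$ has the form \eqref{e:omega}, where
$\alpha_1\pi$ is the restriction of $\rho$ to $]0,+\infty[$, and
$(\alpha_2,\alpha_3)$ equals $(\rho(\{0\}),a)$ if $\ell<1$ and
$(\rho(\{0\})+a,0)$ if $\ell=1$. The first assertion now follows from
Lemma~\ref{l:dual}.

By the same lemma $\J$ is lower semicontinuous, and so is $\kappa$, because
$\xi\le\bar\xi$. Sums and products of lower semicontinuous functions with
values in $[0,+\infty]$ are lower semicontinuous. Hence both functions in
\eqref{e:IPhi} have compact sublevel sets in $X$. The images of these sets
under $\Phi$ are the sublevel sets of $\I$ and $\bI$, which are therefore
compact subsets of $\cP(E)$.
\end{proof}

\section{Preliminary estimates}

\subsection{A pathwise estimate}
For $n\ge0$ and $\ell\in[0,1]$ let
\[
R_n:=\sum_{i=1}^n\tau_i\,\delta_{v_i},\qquad
M_{n,\ell}:=\lambda_1\otimes R_n+\ell\,\tau_{n+1}\,\lambda_\ell\otimes\delta_0 .
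\]
Thus $M_{n,\ell}$ is the occupation measure of $n$ whole flights and a
fraction $\ell$ of the next one, with the speed of the latter replaced by $0$.

\begin{lemma}\label{l:path}
For all $t>0$, $n\ge0$, $\ell\in[0,1]$ and $\mu\in\cP(\bar E)$,
\[
\|\mu_t-\mu\|\le2\,\Big\|\frac{M_{n,\ell}}t-\mu\Big\|+\frac{2T_0+1}t .
\]
\end{lemma}

\begin{proof}
Let $L_s:=s\mu_s$, so that $\|L_s-L_{s'}\|\le|s-s'|$ and $\|L_s\|\le s$. Let
$\sigma:=S_n+\ell\tau_{n+1}$ be the mass of $M_{n,\ell}$. Then
\[
L_{T_0+\sigma}-M_{n,\ell}
=L_{T_0}+\ell\,\tau_{n+1}\,\lambda_\ell\otimes(\delta_{v_{n+1}}-\delta_0),
\]
and the right-hand side has norm at most $T_0+\ell\tau_{n+1}v_{n+1}\le T_0+1$.
Hence $\|L_t-M_{n,\ell}\|\le|t-\sigma|+2T_0+1$. Comparing masses gives
$|t-\sigma|\le\|M_{n,\ell}-t\mu\|$, and the triangle inequality concludes the
proof.
\end{proof}

The lemma holds for each trajectory, so $n$, $\ell$ and $\mu$ may be random.
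Since $S_n\to+\infty$ a.s., we can define $N_t\ge0$ and $\ell_t\in[0,1[$ by
$t=S_{N_t}+\ell_t\,\tau_{N_t+1}$. Put
\[
Z_t:=(R_{N_t}/t,\ \ell_t)\in X .
\]
The corresponding value of $a$ is $a_t:=\ell_t\,\tau_{N_t+1}/t$. Therefore
$\Phi(Z_t)=M_{N_t,\ell_t}/t$, and Lemma~\ref{l:path} with $\mu=\Phi(Z_t)$
gives
\begin{equation}\label{e:close}
\|\mu_t-\Phi(Z_t)\|\le\frac{2T_0+1}t .
\end{equation}

\subsection{Exponential moments and slow flights}

\begin{lemma}\label{l:geom}
For $f\in\Lambda$, $t>0$ and any measurable $u\ge0$,
\[
\E\Big[e^{R_{N_t}(f)}\,u(v_{N_t+1})\Big]\le\frac{\phi(u)}{1-\phi(e^{f/p})} .
\]
\end{lemma}

\begin{proof}
The integrand is one term of the series
$\sum_{n\ge0}e^{R_n(f)}u(v_{n+1})$. By independence, the $n$-th term has
expectation $\phi(e^{f/p})^n\,\phi(u)$.
\end{proof}

\begin{lemma}\label{l:slow}
If $c>\xi$, then $\bbP(k\le\tau_1<k+1)\ge e^{-ck}$ for infinitely many
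integers $k$.
\end{lemma}

\begin{proof}
Otherwise $\phi(e^{b/p})\le\sum_{k\ge0}e^{b(k+1)}\,\bbP(k\le\tau_1<k+1)$ would
be finite for $\xi<b<c$, contradicting the definition of $\xi$.
\end{proof}

\section{Upper bound at speed $t$}\label{s:upper}

\begin{proof}[Proof of \eqref{e:upper}]
Let $\cC\subset\cP(E)$ be closed and nonempty, and fix a real number
$r<\inf_\cC\I$. The closure of $\cC$ in $\cP(\bar E)$ adds only points outside
$\cP(E)$, so $\I>r$ on this closure. By Proposition~\ref{p:good}, $X$ is
therefore covered by the open sets
\[
\{F_{f,c}>r\},\quad (f,c)\in\Lambda\times\Gamma,
\qquad\text{and}\qquad
\{\operatorname{dist}(\Phi(\cdot),\cC)>\eta\},\quad\eta>0 .
\]
By compactness, finitely many pairs $(f_j,c_j)$ and a single $\eta$ suffice.
If $t>(2T_0+1)/\eta$ and $\mu_t\in\cC$, then \eqref{e:close} shows that
$F_{f_j,c_j}(Z_t)>r$ for some $j$. Now
\[
t\,F_{f,c}(Z_t)\le R_{N_t}(f)+c\,\tau_{N_t+1},
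\]
with equality unless $\ell_t=0$. Markov's inequality and Lemma~\ref{l:geom}
with $u=e^{c_j/p}$ yield
\[
\bbP(\mu_t\in\cC)\le e^{-rt}\sum_j\frac{\phi(e^{c_j/p})}{1-\phi(e^{f_j/p})} .
\]
The sum is finite and does not depend on $t$. Letting $r\uparrow\inf_\cC\I$
gives \eqref{e:upper}.
\end{proof}

\section{Lower bound at speed $t$}\label{s:lower}

\begin{proof}[Proof of \eqref{e:lower}]
Let $\mu\in\cO$ satisfy $\bI(\mu)<+\infty$, and write it as in
\eqref{e:omega}. If $\alpha_3=0$ we take $\ell=0$. If $\alpha_3>0$ we may
assume $\ell>0$: otherwise $\bar\xi=0$, and a small increase of $\ell$ keeps
$\mu$ in $\cO$ without changing $\bI(\mu)$. Fix $\delta\in\,]0,1/2[$ so small
that $\cO$ contains the ball of $\cP(E)$ with center $\mu$ and radius
$11\delta$.

We define three events $A_1,A_2,A_3$, which concern in turn the first $n_1$
flights, the next $n_2$ flights, and flight number $n+1$, where
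$n:=n_1+n_2$. If $\alpha_i=0$, then $A_i$ is the sure event, $n_i:=0$ (for
$i=1,2$), and the corresponding step is omitted.

\medskip
\noindent\textit{Flights at positive speed.}
Let $n_1:=\lfloor\mu(p)\,t\rfloor$ and
\[
A_1:=\{\|R_{n_1}/t-\alpha_1\pi\|\le\delta\}.
\]
The entropy $H:=\Ent(\tilde\pi|\phi)$ is finite, so $h:=d\tilde\pi/d\phi$
exists and $\log h$ has mean $H$ under $\tilde\pi$. Let $\bbQ$ be the law
under which the $v_i$ are i.i.d.\ with marginal $\tilde\pi$. For
$f\in C([0,+\infty])$, the variable $\tau_if(v_i)$ has $\bbQ$-mean
$\pi(f)/\pi(p)$, while $n_1/t\to\alpha_1\pi(p)$. Applying the strong law of
large numbers to a countable dense set of such $f$, we get
$R_{n_1}/t\to\alpha_1\pi$ weakly, $\bbQ$-a.s. Applying it also to $\log h$, we
see that the event
\[
B:=A_1\cap\Big\{\sum_{i\le n_1}\log h(v_i)\le(\mu(p)H+\delta)\,t\Big\}
\]
satisfies $\bbQ(B)\ge1/2$ for large $t$. Since
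$\bbQ(B)=\E[\mathbf 1_B\prod_{i\le n_1}h(v_i)]$, it follows that
\begin{equation}\label{e:A1}
\bbP(A_1)\ge\tfrac12\,e^{-(\mu(p)H+\delta)t}.
\end{equation}

\medskip
\noindent\textit{Many slow flights.}
Here $\xi<+\infty$. By Lemma~\ref{l:slow}, fix an integer $k\ge1/\delta$ with
$\bbP(k\le\tau_1<k+1)\ge e^{-(\xi+\delta)k}$. Let
$n_2:=\lfloor\alpha_2t/k\rfloor$ and
\[
A_2:=\{k\le\tau_i<k+1\ \text{ for all } n_1<i\le n\}.
\]
Then
\begin{equation}\label{e:A2}
\bbP(A_2)\ge e^{-\alpha_2(\xi+\delta)t}.
\end{equation}
On $A_2$, each of these flights satisfies
$\|\tau_i\delta_{v_i}-k\delta_0\|\le\tau_iv_i+|\tau_i-k|\le2$. Hence, for
large $t$,
\[
\|(R_n-R_{n_1})/t-\alpha_2\delta_0\|\le(2n_2+k)/t\le3\delta .
\]

\medskip
\noindent\textit{One unfinished flight.}
Let $\eps:=\ell/(\alpha_3t)$ and $A_3:=\{v_{n+1}\in W(\eps,\delta)\}$. By the
definition of $\xi_\delta$,
\begin{equation}\label{e:A3}
\varliminf_{t\to+\infty}\frac1t\log\bbP(A_3)
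=-\frac{\alpha_3}\ell\,\xi_\delta\ge-\frac{\alpha_3}\ell\,\bar\xi .
\end{equation}
On $A_3$ we have
$|\ell\tau_{n+1}/t-\alpha_3|=\alpha_3\,|\eps/v_{n+1}-1|\le\delta/(1-\delta)$,
which is at most $2\delta$.

\medskip
\noindent\textit{Conclusion.}
On $A_1\cap A_2\cap A_3$ the three errors add up to
$\|M_{n,\ell}/t-\mu\|\le6\delta$. More precisely, the error in the second step
is at most $2\delta+k/t$, so the sum is at most $5\delta+O(1/t)$ with a
deterministic constant. Lemma~\ref{l:path} then gives
$\|\mu_t-\mu\|\le10\delta+O(1/t)$, and so $\mu_t\in\cO$ for large $t$. The
three events involve disjoint deterministic sets of indices and are therefore
independent. Multiplying \eqref{e:A1}, \eqref{e:A2} and the probability in
\eqref{e:A3}, we obtain
\[
\varliminf_{t\to+\infty}\frac1t\log\bbP(\mu_t\in\cO)\ge-\bI(\mu)-2\delta .
\]
Let $\delta\downarrow0$ and optimize over $\mu\in\cO$.
\end{proof}

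\section{The gap between the bounds}

If $\xi=\bar\xi$ then $\I=\bI$, and \eqref{e:upper}--\eqref{e:lower} form a
large deviations principle. To complete the proof of Theorem~\ref{t:main},
assume that $\xi<\bar\xi$. Choose $\delta\in\,]0,1[$ and $c$ such that
$\xi<c<\xi_\delta$, and let $\mu^*:=\lambda_{1/2}\otimes\delta_0$.

\begin{prop}\label{p:gap}
There exists $\eta>0$ such that
\begin{align}
\varliminf_{t\to+\infty}\frac1t\log\bbP(\|\mu_t-\mu^*\|<2\eta)&\le-2\xi_\delta,
\label{e:gap1}\\
\varlimsup_{t\to+\infty}\frac1t\log\bbP(\|\mu_t-\mu^*\|\le\eta)&\ge-2c .
\label{e:gap2}
\end{align}
\end{prop}

\begin{proof}
Since $\mu^*$ gives no mass to $\{q>1/2\}$, its only preimage under $\Phi$ is
$(\rho,\ell)=(0,1/2)$. This point lies in the open set
\[
V:=\{(\rho,\ell)\in X:\ |2\ell-a|<\delta a\}.
\]
So the compact set $\Phi(X\setminus V)$ is at a positive distance from
$\mu^*$, which we call $3\eta$. By \eqref{e:close}, for large $t$ the
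inequality $\|\mu_t-\mu^*\|<2\eta$ implies $Z_t\in V$. In that case $a_t>0$
and $\ell_t/a_t=t\,v_{N_t+1}$, so that $v_{N_t+1}$ belongs to
$W_t:=W(1/(2t),\delta)$. For $\theta>0$, the constant function $f=-\theta$
belongs to $\Lambda$ and satisfies $R_{N_t}(f)\ge-\theta t$.
Lemma~\ref{l:geom} with $u=\mathbf 1_{W_t}$ gives
\[
\bbP(v_{N_t+1}\in W_t)\le\frac{e^{\theta t}\,\phi(W_t)}{1-\phi(e^{-\theta/p})}.
\]
Since $\varliminf_t t^{-1}\log\phi(W_t)=-2\xi_\delta$ and $\theta$ is
arbitrary, \eqref{e:gap1} follows.

Next, let $k$ be one of the integers given by Lemma~\ref{l:slow}, and take
$t=k/2$. Then $M_{0,1/2}/t=(\tau_1/k)\,\mu^*$. On the event
$\{k\le\tau_1<k+1\}$, Lemma~\ref{l:path} thus yields
$\|\mu_t-\mu^*\|\le(4T_0+4)/k$, which is at most $\eta$ for large $k$. This
event has probability at least $e^{-2ct}$, which proves \eqref{e:gap2}.
\end{proof}

The closed ball in \eqref{e:gap2} is contained in the open ball in
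\eqref{e:gap1}. A large deviations principle, with any rate, would therefore
force the left-hand side of \eqref{e:gap2} to be at most that of
\eqref{e:gap1}. This is impossible because $c<\xi_\delta$, and
Theorem~\ref{t:main} is proved.

\end{document}
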